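\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{defin}{Definition}[section]
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\s}{\sigma}
\newcommand{\bs}{\bar\sigma}
\newcommand{\cl}{\mathcal C}
\newcommand{\W}{\mathcal W}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\qea}{q_{\mathrm{EA}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}
\title{\bf Ising ferromagnets with strongly inhomogeneous couplings or rates:\\
chaotic time dependence, predictability and aging at positive temperature}
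\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\s_t$ be the Glauber dynamics of an Ising ferromagnet on $\Z^2$ with
i.i.d.\ couplings $J_e$, quenched from a high temperature to a low positive
one, and let $\kappa_t$ be its distribution conditional on the couplings and
the initial configuration. When $(\log u)^{3/2}\,\P(J_e>u)$ is unbounded, we
prove that almost surely both the plus and the minus state are limit points of
$\kappa_t$. This is the chaotic time dependence proposed by Newman and Stein,
previously established for a one-dimensional model at zero temperature. For
regular tails the phase at time $t$ is asymptotically a function of the
initial data, so that the overlap of two copies with independent thermal noise
converges to its largest possible value, the Edwards--Anderson parameter. The
same holds for the ordinary planar Ising model with heavy-tailed random
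update times, at every positive subcritical temperature. In the inverse-square
chain, chaotic time dependence occurs with activation barriers having all
moments finite. Our main technical result is that a sparse set of frozen spins
with random signs selects one pure phase locally, whatever the boundary
condition.
\end{abstract}

\section{Introduction}

This paper concerns how much a spin system remembers of its initial state long
after a quench. Newman and Stein \cite{NS} suggested that the distribution of
the spins, given the initial state, might never settle down, and called this
Chaotic Time Dependence (CTD). Fontes, Isopi and Newman \cite{FIN1,FIN2}
proved CTD for the one-dimensional voter model with random rates, which is an
Ising chain at zero temperature. We prove it in the setting for which the
question was raised: reversible dynamics at positive temperature in a region
of phase coexistence.

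\begin{defin}{\em (Stochastic Ising ferromagnet)}\label{def:dyn}
Let $0<\beta<\infty$, let $J_e>0$ be couplings on the nearest-neighbor edges
of $\Z^2$, and let $\tau_x>0$, $x\in\Z^2$. The process $\s_t$ on
$\{-1,+1\}^{\Z^2}$ starts from $\s_0=\xi$. Site $x$ carries a Poisson clock of
rate $1/\tau_x$. When it rings, $\s(x)$ is set to $+1$ with probability
$\frac12[1+\tanh(\beta\sum_yJ_{xy}\s(y))]$, and to $-1$ otherwise.
\end{defin}

For i.i.d.\ $\tau_x$'s the usual graphical construction defines the process
and makes it monotone in the initial and boundary conditions. Let $\kappa_t$
be the distribution of $\s_t$ conditional on $(J,\tau,\xi)$. CTD means that
almost surely $\kappa_t$ has no weak limit as $t\to\infty$. The amount of
predictability is measured, as in \cite{NNS,FIN2}, by
\begin{equation}
q_t=\E[m_t(0)^2],\qquad m_t(x)=\kappa_t(\s(x)),
\end{equation}
which is the mean overlap of two copies sharing $(J,\tau,\xi)$ and driven by
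independent noise. Let $\mu^\pm$ be the plus and minus Gibbs states for
$(J,\beta)$, and put
\begin{equation}
m_+(x)=\mu^+(\s(x)),\qquad m_*=\E\,m_+(0),\qquad \qea=\E[m_+(0)^2].
\end{equation}
The distributions $\kappa_t^\pm$ obtained from the two constant initial states
converge to $\mu^\pm$ (see \cite{L}), and
$\kappa_t^-\le\kappa_t\le\kappa_t^+$ stochastically. Hence
$\limsup_t q_t\le\qea$ always.

It was shown in \cite{NS} that a deeply quenched planar ferromagnet never
settles locally into one pure state. Two possibilities were left: either the
thermal noise averages over the phases, so that $\kappa_t$ converges, or there
is CTD; see \cite{St} for a review. To our knowledge the chain of \cite{FIN1}
has remained the only stochastic Ising model known to have CTD. There
$q_t\to q_\infty\in(0,1)$ \cite{FIN2}. The proof uses the localization of a
dual random walk, and for voter models in $d\ge2$ CTD is absent, at least in a
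weak sense \cite{FIN1}. Random ferromagnets with continuous, integrable
couplings retain memory at zero temperature, but they freeze and so have no
CTD \cite{NNS}. For the homogeneous planar model at zero temperature, early
simulations pointed to CTD \cite{ONSS} and later ones to a power law decay of
$q_t$ \cite{YMNS}. The recent phase ordering theorem of Gheissari and Sly
\cite{GS} is at positive temperature, but requires a strongly biased initial
state. The static analogue of CTD, chaotic size dependence, is known for
random boundary conditions \cite{EMN}.

We study two kinds of disorder. In each, a random variable $U$ plays the role
of an energy barrier, which takes a time $e^{2\beta U}$ to cross.

\begin{defin}{\em (Random bonds and random rates)}
In the random bond model {\em (RB)}, $\tau_x\equiv1$, the $J_e$'s are i.i.d.,
and $U=J_e$. The initial state $\xi$ is sampled from the Gibbs state for $J$
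at an inverse temperature $\beta_0>0$, where
\begin{equation}\label{eq:temps}
\E(1-e^{-2\beta_0J_e})<\tfrac12<\E\tanh(\beta J_e).
\end{equation}
In the random rate model {\em (RR)}, $J_e\equiv1$, $\beta$ is any number above
the critical value $\beta_c$, and $\tau_x=e^{2\beta U_x}$ with $U_x$ i.i.d.\
copies of a real random variable $U$. The $\xi(x)$'s are independent fair
signs, independent of $\tau$. In both models we write $p(u)=\P(U>u)$.
\end{defin}

Thus RB is the standard Glauber dynamics of the random ferromagnet after a
quench. For every coupling distribution, (\ref{eq:temps}) holds when $\beta_0$
is small and $\beta$ is large. Its first inequality makes the initial Gibbs
state unique. In both models $m_+(0)>0$ almost surely.

\begin{teo}\label{teo:ctd}
In RB or RR, suppose that
\begin{equation}\label{eq:tail}
\limsup_{u\to\infty}\,(\log u)^{3/2}p(u)=\infty .
\end{equation}
Then almost surely both $\mu^+$ and $\mu^-$ are limit points of $\kappa_t$ as
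$t\to\infty$. In particular, CTD occurs.
\end{teo}

With some regularity of the tail, the thermal noise has asymptotically no
influence on the phase. Let $\Lambda_k=[-k,k]^2\cap\Z^2$, let $\|\cdot\|_k$ be
the total variation distance between marginals on $\Lambda_k$, and let $S_t$
be the sign of $m_t(0)$ (say $+$ at zero). This sign is a function of
$(J,\tau,\xi)$.

\begin{teo}\label{teo:pred}
In RB or RR, suppose that $(\log u)^{3/2}p(u)\to\infty$ and that $u\,p(u)$ is
eventually nondecreasing. Then, as $t\to\infty$,
\begin{equation}
\E\|\kappa_t-\mu^{S_t}\|_k\to0\quad\text{for every $k$},
\qquad\text{and}\qquad q_t\to\qea>0 .
\end{equation}
\end{teo}

Both theorems apply, for example, when $\log J_e$ has a Cauchy distribution.
Condition (\ref{eq:tail}) holds on a dense $G_\delta$ set of coupling
distributions in the weak topology, but it is a very heavy tail. This reflects
the fact, explained below, that $d=2$ is a marginal dimension. When domain
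walls are cheaper, much lighter tails suffice.

\begin{teo}\label{teo:chain}
Consider the dynamics of Definition~\ref{def:dyn} on $\Z$, with
$J_{xy}=|x-y|^{-2}$ for all $x\ne y$, and with $\tau$ and $\xi$ as in RR.
Suppose that $p(u)=\exp(-u^\gamma)$ for $u\ge0$, where $0<\gamma<1/4$. Then for
all large $\beta$, CTD occurs and $\liminf_tq_t\ge1/4$.
\end{teo}

The planar models also age, though more slowly than the chain of \cite{FIN2},
where two-time quantities are nontrivial functions of the ratio of the times.
Under the hypotheses of Theorem~\ref{teo:pred}, the correlation between times
$t_w$ and $t_w+\theta t_w$ tends to $\qea$ for every $\theta>0$, although for
fixed $t_w$ it eventually decays to zero; see Corollary~\ref{cor:aging}.

The mechanism is as follows. At time $t=e^{2\beta u}$, a set of spins of
density about $p=p(u)$ is still frozen at its initial values. These spins act
on the others as a random field of strength $\epsilon=\sqrt p$. In the plane
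an arbitrarily weak random field destroys phase coexistence, as predicted by
Imry and Ma \cite{IM} and proved by Aizenman and Wehr \cite{AW}. For Gaussian
fields, Ding and Wirth \cite{DW} showed that the boundary influence is lost by
the length $\exp(C\epsilon^{-4/3})$. On the other hand, the unfrozen spins in a
box whose side is a small power of $u$ have had time to equilibrate. Condition
(\ref{eq:tail}) says that the second length can exceed the first. The state
near the origin is then determined by the frozen spins alone, and the history
of the coarsening is irrelevant. That state could still be close to
$\frac12(\mu^++\mu^-)$. We show that it is close to a pure state: thermal
fluctuations of the magnetization are suppressed at lengths that are large
multiples of $p^{-1/2}$, while order persists at those lengths.

In Section~\ref{sec:frozen} we define the frozen spins. This takes some care
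in RB, where barriers of all sizes occur and a group of bonds may be frozen
although none of them is frozen alone. Section~\ref{sec:sel} contains the main
technical result, Theorem~\ref{teo:sel}, on the equilibrium state with frozen
spins. Section~\ref{sec:dyn} compares the dynamics with that state.
Theorems~\ref{teo:ctd} and~\ref{teo:pred} are deduced in
Section~\ref{sec:lim}, and Theorem~\ref{teo:chain} in Section~\ref{sec:chain}.

Several cases remain open. The lower bound in \cite{DW} suggests that $3/2$ is
the best exponent for this mechanism, but we prove no converse to
Theorem~\ref{teo:ctd}. We say nothing about bounded disorder, spin glasses or
$d\ge3$. In RB with $\beta_0=0$ the conclusion of Theorem~\ref{teo:pred} is
false (Remark~\ref{rmk:45}), and we do not know whether CTD occurs there.

\section{The frozen spins}\label{sec:frozen}

In Sections \ref{sec:frozen}--\ref{sec:lim} we treat RB and RR together. We
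use the standard monotonicity properties of Ising and Fortuin--Kasteleyn (FK)
measures, and the Edwards--Sokal coupling between them \cite{G}. In
particular, the FK measure with edge parameters $1-e^{-2\beta J_e}$ lies
stochastically between the product measures with parameters
$\tanh(\beta J_e)$ and $1-e^{-2\beta J_e}$. We also use that in Bernoulli bond
percolation on $\Z^2$ with parameter below $1/2$, the radius of the cluster of
the origin has an exponential tail \cite{K}. Let $C_0$ be such that at most
$C_0^n$ connected sets of $n$ edges contain a given site. For large $u$, put
\[
p=p(u),\qquad L=\lfloor u^{1/100}\rfloor,\qquad \Lambda=\Lambda_L,\qquad
\Delta=u^{3/4}.
\]

In RB, call an edge {\em strong} if $J_e>\sqrt u$. A {\em strong cluster} is a
connected component of the graph of strong edges, possibly a single site.
These are finite for large $u$. For a configuration $\s$ on a strong cluster
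$\cl$, let $h_\cl(\s)$ be the sum of $J_e$ over the strong edges of $\cl$ whose
endpoints disagree. The {\em well} $\W_\cl^+$ is the set of configurations on
$\cl$ that can be reached from all plus by single flips, with $h_\cl<u$
throughout. We set $\W_\cl^-=-\W_\cl^+$.

\begin{defin}{\em (Frozen set and resonance)}
In RB, the frozen set is $F=\bigcup_\cl F_\cl$, where
\[
F_\cl=\{x\in\cl:\ \s(x)=+1\text{ for all }\s\in\W^+_\cl\text{ with }
h_\cl(\s)\le\Delta\}.
\]
There is a resonance if $|h_\cl(\s)-u|\le\Delta$ for some $\cl$ meeting
$\Lambda$ and some $\s$. In RR, $F=\{x:U_x>u\}$, and there is a resonance if
$|U_x-u|\le\Delta$ for some $x\in\Lambda$.
\end{defin}

\begin{defin}{\em (Admissible sequence)}
A sequence of values $u\to\infty$ is admissible if along it
\begin{itemize}
\item[{\em (A1)}] $(\log u)^{3/2}p(u)\to\infty$;
\item[{\em (A2)}] eventually $v\,p(v)\le4u\,p(u)$ for all $0<v\le u$;
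\item[{\em (A3)}] the probability of a resonance tends to zero.
\end{itemize}
\end{defin}

\begin{lem}\label{lem:adm}
Under (\ref{eq:tail}) there is an admissible sequence. Under the hypotheses of
Theorem~\ref{teo:pred}, every sequence tending to infinity is admissible.
\end{lem}

\begin{proof}
Let $g(u)=(\log u)^{3/2}p(u)$. Under (\ref{eq:tail}) there are values
$u_0\to\infty$ with $g(u_0)\ge\frac12\sup_{[e^2,u_0]}g\to\infty$. Since
$v/(\log v)^{3/2}$ increases for $v\ge e^2$, eventually
$v\,p(v)\le2u_0p(u_0)$ for all $v\le u_0$. So any choice of $u\in[u_0/2,u_0]$
satisfies (A1) and (A2).

In RB, every value $h_\cl(\s)$ relevant for such a $u$ is the total coupling of
a set of edges within one component of $\{e:J_e>\sqrt{u_0/2}\}$ meeting
$\Lambda_{L(u_0)}$. The expected number of such sums is $O(L(u_0)^2)$, because
$2C_0p(\sqrt{u_0/2})\to0$. In RR there are $O(L(u_0)^2)$ relevant values
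$U_x$. Each value causes a resonance for a set of $u$'s of length at most
$2u_0^{3/4}$. By Fubini's theorem, some $u\in[u_0/2,u_0]$ has resonance
probability $O(L(u_0)^2u_0^{-1/4})$, which gives (A3).

Under the hypotheses of Theorem~\ref{teo:pred}, (A1) and (A2) are immediate,
and $\P(v\le U\le v+2\Delta)\le2\Delta/v$ for large $v$. This gives (A3) in
RR. In RB, suppose that $|h_\cl(\s)-u|\le\Delta$ and $\cl$ has $n$ edges. One
of the edges counted in $h_\cl(\s)$ then has coupling at least
$\max(\sqrt u,u/(2n))$. Fix the edges of $\cl$, the edges counted and this
particular edge, and condition on the other couplings. We get
\[
\P(\text{resonance})\le|\Lambda|\sum_{n\ge1}(2C_0)^n\,n\,p(\sqrt u)^{n-1}\,
\frac{4n\Delta}u\longrightarrow0 . \qedhere
\]
\end{proof}

From now on $u\to\infty$ along an admissible sequence. Fix a cutoff $M\ge1$,
which in RB is so large that
\[
C_0\,\P(J_e>M)<\tfrac12\qquad\text{and}\qquad
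\E(1-e^{-2\beta_0J_e})+\P(J_e>M)<\tfrac12 ,
\]
and assume $\sqrt u\ge M$. Positive constants $c,C$ may depend on the model and
on $M$, but not on $u$. The components of the graph of edges with $J_e>M$ are
the {\em $M$-clusters}. In RR they are single sites.

\begin{lem}\label{lem:dens}
The $M$-cluster of the origin meets $F$ with probability at most $Cp$.
\end{lem}

\begin{proof}
This is clear in RR. In RB, if the total coupling of $\cl$ is less than $u$,
then all minus belongs to $\W_\cl^+$ and $F_\cl=\emptyset$. So an $M$-cluster
with $n$ edges that meets $F$ contains an edge with $J_e>u/(2n)$. By (A2),
$p(u/(2n))\le8np$. The probability is therefore at most
$\sum_nC_0^n\,n\,\P(J_e>M)^{n-1}\,8np$.
\end{proof}

We next single out frozen spins whose signs are independent. In RB, let
$\omega$ be the FK configuration at $\beta_0$ coupled with $\xi$. In RR, let
$\omega$ have no open edges. Let $\G$ be the $\sigma$-field generated by
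$(J,\tau,\omega)$. Given $\G$, the set $F$ is fixed and $\xi$ assigns
independent fair signs to the clusters of $\omega$. A {\em cell} is a
component of the graph of edges that are open in $\omega$ or have $J_e>M$. By
the choice of $M$, cells are dominated by subcritical Bernoulli clusters.

In RB, let $D_x=\{x,x+(1,0)\}$ and let $e_x$ be the edge joining these sites.
Call $x$ a {\em pin} if $e_x$ is open with $J_{e_x}>u$, and the six edges
leaving $D_x$ are closed with couplings at most $M$. Let $G_x$ be the event
that all seven couplings are at most $M$. In RR, let $D_x=\{x\}$, call $x$ a
pin if $x\in F$, and let $G_x=\{x\notin F\}$. In both models
\begin{equation}\label{eq:G}
\lim_{M\to\infty}\limsup_{u\to\infty}\P(G_0^c)=0 .
\end{equation}
Let $\Pi$ be the set of pins. It is $\G$-measurable and is contained in a
Bernoulli set of density $p$. If $x\in\Pi$, then $D_x$ is a cell contained in
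$F$, and $\xi$ takes a single value $\eta_x$ on it. Given $\G$, the $\eta_x$'s
are independent fair signs, independent of the rest of $\xi$. On $G_x$, the
set $D_x$ is disjoint from $F$.

The {\em outside data} at $x$ consist of $\xi$ and $\tau$ off $D_x$ and, in
RB, all couplings except $J_{e_x}$. On $\{x\in\Pi\}\cup G_x$, the set
$F\setminus D_x$ is a function of the outside data. The next lemma compares
the surroundings of a pin with those of an ordinary site.

\begin{lem}\label{lem:ins}
If $\Phi\ge0$ is a function of the outside data at $x$, then
$\E[\Phi;\,x\in\Pi]\ge cp\,\E[\Phi;\,G_x]$.
\end{lem}

\begin{proof}
In RR this follows from independence. In RB, condition on the couplings other
than $J_{e_x}$, with the six adjacent ones at most $M$. The law of $\xi$ is
within a factor $e^{\pm12\beta_0M}$ of the Gibbs state in which those six are
set to zero. In that state the spins off $D_x$ are independent of those in
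$D_x$, their law does not depend on $J_{e_x}$, and the two spins of $D_x$
agree with probability at least $1/2$. Now $J_{e_x}>u$ with probability $p$.
Given this and any $\xi$ that is constant on $D_x$, the edge $e_x$ is open and
the other six are closed with probability at least
$(1-e^{-2\beta_0u})e^{-12\beta_0M}$.
\end{proof}

\section{The selection theorem}\label{sec:sel}

For finite $A\subset\Z^2$, let $\nu_A^\pm$ be the Gibbs measure at $\beta$ in
which $\s=\xi$ on $F\cap A$ and $\s\equiv\pm1$ on all of $A^c$. Let $Z^\pm(A)$
be its partition function, formed with the edges touching $A$. As $A$ grows,
$\nu_A^+$ decreases and $\nu_A^-$ increases, and $\nu^-_A\le\nu^+_A$. Put
$\nu=\lim_{A\uparrow\Z^2}\nu_A^+$; this measure is translation covariant. Write
$\bs_B=|B|^{-1}\sum_{x\in B}\s(x)$, and let $\partial A$ be the set of edges
with exactly one endpoint in $A$.

\begin{teo}\label{teo:sel}
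Along any admissible sequence,
\begin{equation}\label{eq:uniq}
d_u:=\E\big[\nu_\Lambda^+(\s(0))-\nu_\Lambda^-(\s(0))\big]\to0,
\end{equation}
and for every $k$,
\begin{equation}\label{eq:pure}
\liminf_{u\to\infty}\E\,|\nu(\bs_{\Lambda_k})|\ge m_* .
\end{equation}
\end{teo}

We need two lemmas, one for each assertion. Let
$\Gamma(A)=\log(Z^+(A)/Z^-(A))$. It is an odd function of $\xi$, it does not
depend on $\xi$ off $A$, and
\begin{equation}\label{eq:bdry}
|\Gamma(A)|\le2\beta\sum_{e\in\partial A}J_e .
\end{equation}
For $x\in\Pi$, write
$\partial_x\Gamma=\frac12(\Gamma|_{\eta_x=1}-\Gamma|_{\eta_x=-1})$.

\begin{lem}\label{lem:gam}
If $x\in\Pi$ and $D_x\subset A\subset A'$, then
$0\le\partial_x\Gamma(A')\le\partial_x\Gamma(A)\le C$. Moreover,
\[
\E[\partial_0\Gamma(\Lambda);\,0\in\Pi]\ge cp\,\big(d_u-2\P(G_0^c)\big).
\]
\end{lem}

\begin{proof}
Let $\rho^\pm$ be the measure $\nu_A^\pm$ for the system in which $D_x$ and its
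edges are deleted. Let $b=\sum_{y\in D_x}b_y$, where
$b_y=\sum_{z\notin D_x}J_{yz}\s(z)$. If $x\in\Pi$, then
\begin{equation}\label{eq:cav}
2\,\partial_x\Gamma(A)=\log\frac{\rho^+(e^{\beta b})}{\rho^-(e^{\beta b})}
+\log\frac{\rho^-(e^{-\beta b})}{\rho^+(e^{-\beta b})}.
\end{equation}
Since $b$ is increasing in $\s$ and $|b|\le6M$, the first assertion follows.

Now take $x=0$ and $A=\Lambda$. Let $\Phi$ be the right side of
(\ref{eq:cav}) when the couplings leaving $D_0$ are at most $M$, and zero
otherwise. It is a function of the outside data, and on $G_0$ a monotone
coupling of $\rho^\pm$ gives $\Phi\ge c(\rho^+(b)-\rho^-(b))$. Also on $G_0$,
summing over the spins of $D_0$ gives
$\nu^\pm_\Lambda(\s(0))=\rho^\pm(g_1)/\rho^\pm(g_2)$, where $g_1$ and
$g_2\ge1$ are bounded Lipschitz functions of $(b_y)$, with constants depending
only on $\beta$ and $M$. The same coupling gives
\[
\nu^+_\Lambda(\s(0))-\nu^-_\Lambda(\s(0))\le C(\rho^+(b)-\rho^-(b))\le C\Phi
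\quad\text{on }G_0 .
\]
Lemma~\ref{lem:ins} completes the proof.
\end{proof}

The second lemma involves no frozen spins. Let $B$ be a square of $r^2$ sites,
and let $\phi_B^0,\phi_B^1$ be the free and wired FK measures at $\beta$ on its
edges. Call a site {\em small} if its cluster in $B$ has at most $r$ sites and
contains no boundary site of $B$. Let $\chi$ be the fraction of sites of $B$
in the largest cluster, and $\chi'$ the fraction that are not small. Both are
increasing functions of the edges.

\begin{lem}\label{lem:fk}
For every $\delta>0$,
$\E\phi_B^0(\chi<m_*-\delta)+\E\phi_B^1(\chi'>m_*+\delta)\to0$ as $r\to\infty$.
\end{lem}

\begin{proof}
Tile $B$, up to a negligible strip, by translates of $\Lambda_j$. On the
tiles, $\phi^1_B$ is dominated by the product of their wired measures, and
these are i.i.d.\ after averaging over $J$. For large $r$, a site that is not
small is connected to the boundary of its tile. In a wired tile the mean
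fraction of such sites tends to $m_*$ as $j\to\infty$. By the law of large
numbers, the second term tends to zero.

For the first term, we use that under $\E\phi^0_{\Lambda_i}$ a dual open path
leads from the center to the outside of $\Lambda_i$ with probability at most
$Ce^{-ci}$. In RB this follows from (\ref{eq:temps}) by comparison with
Bernoulli percolation. In RR the dual measure is wired and subcritical, and
the bound is the exponential decay proved in \cite{DRT}. By comparison of
boundary conditions, it holds under $\E\phi_B^0$ for every translate of
$\Lambda_i$ in $B$.

Let $i=\lfloor(\log r)^2\rfloor$. With probability tending to one, all
$2i\times6i$ rectangles of either orientation at distance at least $3i$ from
the boundary of $B$ are then crossed the long way by open paths. These
crossings form a connected net. Let $x$ be at distance at least $40i$ from the
boundary. The net contains a circuit around $x+\Lambda_{10i}$, and it meets
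every path from $x$ to distance $10i$. Given $J$ and the outermost open
circuit around $x+\Lambda_{10i}$, the measure inside is wired, so $x$ is
connected to distance $10i$ with conditional probability at least $m_+(x)$.
Hence $\liminf\E\phi_B^0(\chi)\ge m_*$. Since $\chi\le\chi'+1/r$ and
$\phi_B^0\le\phi_B^1$, the first paragraph now shows that $\chi\to m_*$ in
probability.
\end{proof}

\noindent{\bf Proof of (\ref{eq:uniq}).}
We adapt the multiscale construction of Ding and Wirth \cite{DW}. The use of
disjoint test regions inside triangles, and of the monotonicity of the
increments of $\Gamma$, is theirs. Here the field is carried by sparse pins,
and the couplings may have infinite mean, so the domains are built from cells.

Suppose that $d_u$ is bounded away from zero along a subsequence. By
(\ref{eq:G}) and Lemma~\ref{lem:gam}, we can fix $M$ so that
$\E[\partial_0\Gamma(\Lambda);0\in\Pi]\ge cp$ along it. Let $\ell$ be the
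largest power of $4$ not exceeding $L/4$. For $f:[0,\ell]\to[0,\ell]$, put
\[
R_f=\{(x_1,x_2)\in\Z^2:\ 0\le x_1<\ell,\ f(x_1)<x_2\le\ell\},
\]
and let $A_f$ be the union of the cells whose lexicographically first site is
in $R_f$. Outside an event of probability $C\ell^2e^{-c\ell}=o(p)$, we have
$A_0\subset x+\Lambda$ for every $x\in R_0$. So by Lemma~\ref{lem:gam}, for
deterministic $f$ and $x\in R_f$,
\begin{equation}\label{eq:low}
\E[\partial_x\Gamma(A_f);\,x\in\Pi]\ge cp .
\end{equation}
An edge of $\partial A_f$ joins two cells, so its coupling is at most $M$. The
union of these two cells is connected and meets both $R_f$ and its complement,
so one of them contains an endpoint of an edge of $\partial R_f$. Since cells
have finite mean size, (\ref{eq:bdry}) gives
\begin{equation}\label{eq:up}
|\Gamma(A_f)|\le2\beta M|\partial A_f|,\qquad
\E|\partial A_f|\le C|\partial R_f| .
\end{equation}

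We now construct a random $f$. Let $n=\lfloor\frac12\log_4\ell\rfloor$ and
$\theta=n^{-1/2}$. For $0\le k<n$, divide $[0,\ell]$ into $4^k$ equal
intervals, those of generation $k$. For such an interval $I$, let $\psi_I$ be
the symmetric tent function on $I$ of height $\theta|I|$. Start with $f=0$ and
examine the intervals one at a time, generation by generation. Each is
accepted or rejected, and if $I$ is accepted we replace $f$ by $f+\psi_I$.

When $I$ is examined and the current function is $f$, its test region is
\[
Q=\{(x_1,x_2)\in\Z^2:\ x_1\text{ in the middle half of }I,\ \
\tfrac13\theta|I|<x_2-f(x_1)\le\tfrac12\theta|I|\}.
\]
Thus $Q\subset R_f\setminus R_{f+\psi_I}$. Consider a later step, with function
$f'$ and interval $I'$. If $I$ was accepted, $Q$ is disjoint from $R_{f'}$. If
$I$ was rejected, then $Q\subset R_{f'+\psi_{I'}}$, because later tents add
less than $\theta|I|(\frac14+\frac1{16}+\cdots)=\frac13\theta|I|$ on $I$. In
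particular the test regions are disjoint. Put
\[
X=\Gamma(A_f)-\Gamma(A_{f+\psi_I}).
\]
Let $Y$ be the expectation of $X$ given $\G$ and
$\eta_Q=(\eta_x:x\in\Pi\cap Q)$, computed as if $f$ were deterministic. By
Lemma~\ref{lem:gam}, $Y$ is an odd nondecreasing function of $\eta_Q$ with
bounded increments. We accept $I$ if $Y>0$, reject it if $Y<0$, and toss a
fair coin if $Y=0$.

Condition on $\G$ and the earlier decisions. This conditions the signs in each
earlier test region separately, and leaves all other signs untouched. So the
present decision is a fair coin toss, and the whole sequence of decisions is
independent of $\G$. The variable $X$ does not depend on the signs in accepted
regions. By Lemma~\ref{lem:gam} it is nonincreasing in the signs in rejected
regions. By Harris' inequality, rejection makes those signs stochastically
smaller. Therefore
\[
\E[X\mid\G,\eta_Q,\text{earlier decisions}]\ge Y .
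\]
Writing $\E'$ for expectation given the earlier decisions, we obtain
$\E'[X;\,I\text{ accepted}]\ge\frac12\E'|Y|$.

To estimate $\E'|Y|$, let $T=\sum_{x\in\Pi\cap Q}\eta_x$ and $N=p|Q|$. Since
$|I|\ge\sqrt\ell$, we have $N\ge p\theta|I|^2/20\ge1$ for large $u$. By
(\ref{eq:low}), $\E'[YT]\ge cN$. The Efron--Stein inequality gives
$\E'Y^2\le CN$, and $\E'T^4\le3\E|\Pi\cap Q|^2\le6N^2$. For any $a>0$,
splitting according to whether $|T|\le a\sqrt N$ gives
\[
cN\le a\sqrt N\,\E'|Y|+\frac{\E'[|Y|T^2]}{a\sqrt N}
\le a\sqrt N\,\E'|Y|+\frac{CN}a .
\]
Taking $a$ to be a large constant, we get
$\E'|Y|\ge c\sqrt N\ge c\sqrt{p\theta}\,|I|$. Summing over all intervals, the
final function $f_*$ satisfies
\begin{equation}\label{eq:gain}
\E[\Gamma(A_0)-\Gamma(A_{f_*})]\ge c\,n\sqrt{p\theta}\,\ell .
\end{equation}

The derivatives $\psi_I'$ are orthogonal in $L^2[0,\ell]$, so
$\int(f_*')^2\le4\theta^2n\ell=4\ell$. Hence $\int|f_*'|\le2\ell$ and
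$|\partial R_{f_*}|\le C\ell$. Since $f_*$ is independent of $\G$,
(\ref{eq:up}) bounds the left side of (\ref{eq:gain}) by $C\ell$. Thus
$p\,n^{3/2}\le C$. As $n$ is of order $\log u$, this contradicts (A1).\qed

\medskip
\noindent{\bf Proof of (\ref{eq:pure}).}
Fix $\lambda\ge1$, and let $B$ be a square of side
$r=\lceil\lambda p^{-1/2}\rceil$. We show that under $\nu$ the variable $\bs_B$
has small variance and large absolute value.

The variance bound uses Bessel's inequality, in the spirit of the
susceptibility bounds for random fields in \cite{SS,Ch}. Let $I_x\ge0$ be half
the difference between the values of $\nu(\bs_B)$ when the spins of $D_x$ are
held at $+1$ and when they are held at $-1$. On $\{x\in\Pi\}\cup G_x$ it is a
function of the outside data. For $x\in\Pi$ we have
$\E[I_x|\G]=\E[\eta_x\,\nu(\bs_B)|\G]$, and the squares of these numbers sum
to at most $1$. By the Cauchy--Schwarz inequality,
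\[
\sum_{x\in B}\E[I_x;\,x\in\Pi]\le\E\,|\Pi\cap B|^{1/2}\le(p|B|)^{1/2}.
\]
On $G_x$, monotonicity gives
\[
\Cov_\nu(\bs_B,\s(x))\le\tfrac12\big[\nu(\bs_B|\s(x)=1)
-\nu(\bs_B|\s(x)=-1)\big]\le I_x .
\]
Averaging over $x\in B$ and using Lemma~\ref{lem:ins}, we obtain
\begin{equation}\label{eq:var}
\E\Var_\nu(\bs_B)\le C(p|B|)^{-1/2}+\P(G_0^c).
\end{equation}

We next claim that, for fixed $\lambda$,
\begin{equation}\label{eq:order}
\liminf_{u\to\infty}\E\,\nu(|\bs_B|)\ge m_* .
\end{equation}
The reason is that the frozen spins contribute a bounded free energy per
block, whereas the cost of disordering a block diverges. Take a large square
made of $j^2$ translates of $B$, called blocks. Let $A$ be the union of the
$M$-clusters meeting it, and $H$ the union of those among them that meet $F$.
By Lemma~\ref{lem:dens}, $\E|H|\le Cpj^2r^2+Cjr$, and also
$\E|\partial A|\le Cjr$. Let $\mu$ be the Gibbs measure on $A$ with free
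boundary condition and no frozen spins.

The set $A\setminus H$ has no frozen sites. At most $|\partial A|+4|H|$ edges
leave it, all with coupling at most $M$. Hence the marginal of $\nu$ on
$A\setminus H$ is at most $e^\Theta$ times that of $\mu$, where
$\Theta=4\beta M(|\partial A|+4|H|)$. Define $\tilde\nu$ by sampling
$A\setminus H$ from $\nu$ and then $H$ from the conditional law under $\mu$.
Then $\tilde\nu\le e^\Theta\mu$. Fix $0<\delta<m_*/4$, and let $\Psi$ be the
number of blocks $B'$ with $|\bs_{B'}|<m_*-4\delta$. By Jensen's inequality,
for $a>0$,
\begin{equation}\label{eq:ent}
a\,\tilde\nu(\Psi)\le\Theta+\log\mu(e^{a\Psi}).
\end{equation}

Couple $\mu$ with its FK configuration. Call a block good if
$\chi\ge m_*-\delta$, $\chi'\le m_*+\delta$, and the spins of its small sites
sum to at most $\delta r^2$ in absolute value. For large $r$ a good block has
$|\bs_{B'}|\ge2\chi-\chi'-\delta\ge m_*-4\delta$. The clusters of small sites
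are clusters of the whole configuration, and receive independent signs. So,
given the edges outside $B'$ and the spins of the small sites of other blocks,
the probability that $B'$ is not good is at most
\[
\epsilon(B')=\phi^0_{B'}(\chi<m_*-\delta)+\phi^1_{B'}(\chi'>m_*+\delta)
+\frac1{\delta^2r}.
\]
It follows that $\log\mu(e^{a\Psi})\le e^a\sum_{B'}\epsilon(B')$. Take
expectations in (\ref{eq:ent}), divide by $j^2$ and let $j\to\infty$. Since
samples of $\nu$ and $\tilde\nu$ differ only on $H$, translation invariance
gives
\[
\E\,\nu(|\bs_B|)\ge m_*-4\delta-\frac{Cpr^2+e^a\,\E\epsilon(B)}a-Cp .
\]
Here $pr^2\le4\lambda^2$, and $\E\epsilon(B)\to0$ by Lemma~\ref{lem:fk}.
Letting $u\to\infty$, then $a\to\infty$ and then $\delta\to0$ proves
(\ref{eq:order}).

Finally, tile $B$ by translates of $\Lambda_k$, up to a fraction $O(k/r)$ of
its sites. By (\ref{eq:var}) and (\ref{eq:order}),
\[
\liminf_{u\to\infty}\E|\nu(\bs_{\Lambda_k})|\ge
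\liminf_{u\to\infty}\E|\nu(\bs_B)|\ge
m_*-\Big(\frac C\lambda+\limsup_{u\to\infty}\P(G_0^c)\Big)^{1/2}.
\]
The left side depends on neither $\lambda$ nor $M$. Let $\lambda\to\infty$ and
then $M\to\infty$, using (\ref{eq:G}). This completes the proof of
Theorem~\ref{teo:sel}.\qed

\section{A comparison for the dynamics}\label{sec:dyn}

Let $\F_s$ be generated by $(J,\tau,\xi)$ and the graphical construction up to
time $s$. Thus $\E[\s_t(0)|\F_0]=m_t(0)$.

\begin{prop}\label{prop:dyn}
Along any admissible sequence,
\[
\E\,\big|\E[\s_t(0)|\F_s]-\nu(\s(0))\big|\to0,
\]
uniformly in $t,s$ with $|\log t-2\beta u|\le\beta\Delta$ and
$0\le s\le(1-1/u)t$.
\end{prop}

In RB each strong cluster stays in its well up to such times. Conditioning a
ferromagnet on a well need not preserve its monotonicity properties. The next
lemma shows that at low energy this conditioning simply fixes the spins of
$F_\cl$.

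\begin{lem}\label{lem:well}
Suppose that $h_\cl$ takes no value in $[u-\Delta,u+\Delta]$, and that
$h_\cl(\s)\le\Delta$. Then $\s\in\W_\cl^+$ if and only if $\s\equiv+1$ on
$F_\cl$.
\end{lem}

\begin{proof}
One direction is the definition of $F_\cl$. For the other we use
submodularity,
\[
h_\cl(\zeta\vee\zeta')+h_\cl(\zeta\wedge\zeta')\le h_\cl(\zeta)+h_\cl(\zeta').
\]
Let $\zeta\in\W_\cl^+$ be reached from all plus by a path $(\zeta_i)$ in the
well, and let $h_\cl(\zeta')\le\Delta$. Since $h_\cl(\zeta_i)<u-\Delta$, both
$\zeta_i\vee\zeta'$ and $\zeta_i\wedge\zeta'$ have energy less than $u$. The
first of these paths starts at all plus and the second at $\zeta'$. Hence
$\zeta\vee\zeta'\in\W^+_\cl$, and also $\zeta\wedge\zeta'\in\W_\cl^+$ if
$\zeta'\in\W_\cl^+$.

By repeated use of the second fact, the minimum $\zeta_*$ of all elements of
$\W_\cl^+$ with energy at most $\Delta$ lies in $\W_\cl^+$. It equals $+1$
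exactly on $F_\cl$. If $\s\equiv+1$ on $F_\cl$, then
$\s=\zeta_*\vee\s\in\W_\cl^+$ by the first fact.
\end{proof}

\noindent{\bf Proof of Proposition~\ref{prop:dyn}.}
Consider RB first. Let $V$ be the union of the strong clusters meeting
$\Lambda$. With probability tending to one there is no resonance,
$|V|\le L^3$, and $\xi$ is constant on each strong cluster in $V$. For the
last point, note that given $J$ the endpoints of a strong edge disagree in
$\xi$ with probability at most $e^{-2\beta_0\sqrt u}$. We work on this event.

In $V$, the process lies between the two processes started from $\xi$ with the
spins outside $V$ held at $+1$ and at $-1$. We treat the upper one. Its
reversible measure is
\[
\pi(\s)\propto\exp\Big\{-2\beta\Big(\sum_{\cl\subset V}h_\cl(\s)+w(\s)\Big)\Big\},
\]
where $w$ comes from the edges that are not strong. Thus
$0\le w\le w_0:=4L^3\sqrt u$, and $w_0+|V|=o(\Delta)$. Let $\W$ be the product,
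over $\cl\subset V$, of the wells $\W_\cl^\pm$ with the sign of $\xi$ on $\cl$.

A jump out of $\W$ leads to a state $\s'$ with $h_\cl(\s')>u+\Delta$ for some
$\cl$. By reversibility, the stationary rate of this jump is at most
$\pi(\s')\le\pi(\xi)e^{-2\beta(u+\Delta-w_0)}$. The law of the process started
from $\xi$ is at most $1/\pi(\xi)$ times the stationary one. So it leaves $\W$
by time $t$ with probability at most
\begin{equation}\label{eq:exit}
t\,|V|2^{|V|}e^{-2\beta(u+\Delta-w_0)}\le e^{-\beta\Delta+o(\Delta)} .
\end{equation}

Until then it agrees with the chain in which jumps out of $\W$ are suppressed.
This chain is reversible for $\pi_\W=\pi(\,\cdot\,|\W)$. Join each $\s\in\W$ to
$\xi$ by a self-avoiding path in $\W$ that treats the clusters one at a time.
Along the path, $\sum_\cl h_\cl$ exceeds its value at $\s$ by at most
$u-\Delta$. The conductance of a heat-bath step is at least half the smaller
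weight of its endpoints, hence at least
$\frac12\pi_\W(\s)e^{-2\beta(u-\Delta+w_0)}$. There are at most $2^{|V|}$
paths, each of length at most $2^{|V|}$. The Cauchy--Schwarz inequality along
the paths gives, for every function $g$ on $\W$,
\[
\Var_{\pi_\W}(g)\le\sum_\s\pi_\W(\s)(g(\s)-g(\xi))^2
\le2\cdot4^{|V|}e^{2\beta(u-\Delta+w_0)}\,\mathcal E(g,g),
\]
where $\mathcal E$ is the Dirichlet form. So $t-s$ exceeds the relaxation time
by a factor of at least $e^{\beta\Delta/2}$. Since
$\min_\W\pi_\W\ge e^{-Cu|V|}$, the restricted chain is within $o(1)$ of
$\pi_\W$ in total variation after time $t-s$, from any starting state.

The measure $\nu_V^+$ is $\pi$ conditioned on $\{\s=\xi\text{ on }F\cap V\}$.
This event and $\W$ both contain $\xi$. By Lemma~\ref{lem:well} they differ
only within the set where some $h_\cl$ exceeds $\Delta$. That set has
$\pi$-measure at most $2^{|V|}e^{-2\beta(\Delta-w_0)}\pi(\xi)=o(\pi(\xi))$.
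Hence $\pi_\W$ is within $o(1)$ of $\nu_V^+$, and $\nu_V^+\le\nu_\Lambda^+$.

Combining these facts with (\ref{eq:exit}), and doing the same for the lower
process, we find that
\[
\nu_\Lambda^-(\s(0))\le\E[\s_t(0)|\F_s]\le\nu_\Lambda^+(\s(0))
\]
up to errors tending to zero in $L^1$. The number $\nu(\s(0))$ lies between the
same bounds, so (\ref{eq:uniq}) gives the result.

In RR, take $V=\Lambda$ and $\W=\{\s=\xi\text{ on }F\cap\Lambda\}$. If there is
no resonance, some clock in $F\cap\Lambda$ rings before $t$ with probability
at most $|\Lambda|e^{-\beta\Delta}$. The other clocks in $\Lambda$ have rates at
least $e^{-2\beta(u-\Delta)}$. The same bound on the relaxation time follows,
with $w_0=4|\Lambda|$, and now $\pi_\W=\nu_\Lambda^+$ exactly.\qed

\section{Long-time limit for the planar ferromagnets}\label{sec:lim}

The following result combines Theorem~\ref{teo:sel} with
Proposition~\ref{prop:dyn}.

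\begin{teo}\label{teo:main}
Let $u\to\infty$ along an admissible sequence, and let $t=e^{2\beta u}$. Then
$\E\|\kappa_t-\mu^{S_t}\|_k\to0$ for every $k$, and $q_t\to\qea$.
\end{teo}

\begin{proof}
Let $S$ be the sign of $\kappa_t(\bs_{\Lambda_k})$. A monotone coupling of
$\kappa_t$ and $\kappa_t^S$ gives
\[
\|\kappa_t-\kappa_t^S\|_k\le\tfrac12|\Lambda_k|
\big(\kappa_t^+(\bs_{\Lambda_k})-|\kappa_t(\bs_{\Lambda_k})|\big).
\]
We have $\E\kappa_t^+(\bs_{\Lambda_k})\to m_*$. By Proposition~\ref{prop:dyn},
translation invariance and (\ref{eq:pure}), we also have
$\liminf\E|\kappa_t(\bs_{\Lambda_k})|\ge m_*$. So the right side tends to zero
in mean. Since $\kappa_t^\pm\to\mu^\pm$, we get $\E\|\kappa_t-\mu^S\|_k\to0$.
In particular $m_t(0)-S\,m_+(0)\to0$ in probability. This gives
$q_t\to\qea$. It also gives $\P(S=S_t)\to1$, because $m_+(0)>0$ almost surely.
\end{proof}

\noindent{\bf Proof of Theorems~\ref{teo:ctd} and~\ref{teo:pred}.}
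Theorem~\ref{teo:pred} follows at once from Lemma~\ref{lem:adm} and
Theorem~\ref{teo:main}. Under (\ref{eq:tail}), the same two results give
deterministic times $t_n\to\infty$ such that almost surely
$\|\kappa_{t_n}-\mu^{S_{t_n}}\|_k\to0$ for all $k$.

The field $(J,\tau,\xi)$ is ergodic under translations. In RR it is i.i.d. In
RB it is mixing, because $J$ is i.i.d.\ and the conditional law of $\xi$, being
the unique Gibbs state, is translation covariant and tail trivial. The events
$\{\kappa_{t_n}\to\mu^+\}$ and $\{\kappa_{t_n}\to\mu^-\}$ are translation
invariant and disjoint. They have equal probability by the symmetry
$\xi\mapsto-\xi$, so both are null. Hence almost surely $S_{t_n}$ takes each
value infinitely often, which proves Theorem~\ref{teo:ctd}.\qed

\begin{cor}\label{cor:aging}
Assume the hypotheses of Theorem~\ref{teo:pred}, and let
$R(t,s)=\E[\s_t(0)\s_s(0)]$. Then, for all $\theta>0$ and $s\ge0$,
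\[
\lim_{t_w\to\infty}R(t_w+\theta t_w,t_w)=\qea,\qquad\lim_{t\to\infty}R(t,s)=0 .
\]
In RR, $R(t,s)\to0$ also when $s\to\infty$ and $\P(\tau_0>t)/\P(\tau_0>s)\to0$.
\end{cor}

\begin{proof}
In the last case $\log t/\log s\to\infty$, since $u\,p(u)$ is eventually
nondecreasing. So in all three cases Proposition~\ref{prop:dyn} gives
$R(t,s)=\E[m_t(0)m_s(0)]+o(1)$.

In the first case the proposition applies to both times with the same $u$.
Thus $m_t(0)-m_s(0)\to0$ in $L^1$, and the limit is $\lim q_t=\qea$.

In the second case, translation invariance and Theorem~\ref{teo:pred} give,
for each $k$,
\[
R(t,s)=\E\Big[S_t\,|\Lambda_k|^{-1}\sum_{x\in\Lambda_k}m_+(x)m_s(x)\Big]+o(1).
\]
As $k\to\infty$ the average tends in $L^1$ to $\E[m_+(0)m_s(0)]=0$.

In the last case, replace $m_s(0)$ and $m_t(0)$ by the corresponding values
$g$ and $g'$ of $\nu(\s(0))$, with frozen sets $F\supset F'$. Given $F$, the set
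$F'$ is an independent thinning with retention probability
$\epsilon=\P(\tau_0>t)/\P(\tau_0>s)$. Also $g$ is an odd function of $\xi|_F$,
with Fourier--Walsh coefficients $\hat g(A)$, while $g'$ depends only on $F'$
and $\xi|_{F'}$. Hence
$(\E gg')^2\le\E\sum_{A\neq\emptyset}\epsilon^{|A|}\hat g(A)^2\le\epsilon$.
\end{proof}

\begin{rmk}\label{rmk:45}
If $\tau\equiv1$ and $\xi$ is uniform, then $\limsup q_t\le\frac45\qea$ for any
i.i.d.\ couplings. So Theorem~\ref{teo:pred} needs $\beta_0>0$ in RB. Indeed,
let $g$ be the expectation of $\s_t(0)$ given $J$, $\xi$ and the first ring of
every clock. It is odd in $\xi$. It does not depend on $\xi(x)$ if $x$ rings
before $t$ and before its four neighbors, an event of probability
$\frac15-o(1)$. So
$\E[\hat g(A)|J]^2\le(\frac45+o(1))\E[\hat g(A)^2|J]$, uniformly in $A$.
Summing over $A$ gives $q_t\le(\frac45+o(1))\E g^2$. Finally
$\limsup_t|g|\le m_+(0)$, by comparison with the dynamics in finite boxes.
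\end{rmk}

\section{The inverse-square chain}\label{sec:chain}

We keep the notation of RR, with $\Z$ in place of $\Z^2$, so that $\Pi=F$.
Choose $\alpha>0$ with $4\gamma+2\alpha<1$, and now put
\[
L=2\lceil p^{-1}u^{2\gamma+\alpha}\rceil,\qquad\Delta=u^{\gamma+\alpha},\qquad
t=e^{2\beta u}.
\]
Then $\log L\sim u^\gamma=o(\Delta)$. The probability of a resonance is at most
$CL\Delta u^{\gamma-1}p=O(u^{4\gamma+2\alpha-1})$, which tends to zero.

In place of Lemma~\ref{lem:fk} we use a result of Duminil-Copin, Garban and
Tassion \cite[Section 2.3]{DGT}. Consider Bernoulli percolation on $\Z$ with
edge probabilities $1-\exp(-2|x-y|^{-2})$ for $|x-y|\ge2$, and with a
nearest-neighbor probability close enough to $1$. Let $P(K,\vartheta)$ be the
probability that an interval of $2K$ sites contains no cluster with
$2\vartheta K$ or more sites. Their renormalization inequality states that,
for some integer $k_0$,
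\[
P(kK,\vartheta-k_0/k)\le\tfrac1{100}P(K,\vartheta)+2k^2P(K,\vartheta)^2
\qquad(k\ge k_0,\ K\ge2,\ \vartheta\ge0.9).
\]
They deduce that $P(K_n,0.9)=O(n^{-6})$ along scales $K_n$ with
$K_{n+1}/K_n=O(n^3)$. Applying the inequality once more, with $K=K_n$ and
$10k_0\le k\le10k_0K_{n+1}/K_n$, gives the following. There is a set
$\mathcal R$ of lengths, meeting $[v,2v]$ for all large $v$, such that an
interval of length $r\in\mathcal R$ contains a cluster of at least $0.8r$
sites with probability $1-\epsilon_r\to1$. Since $\tanh v\ge1-e^{-v}$, for
large $\beta$ the FK measures of the chain dominate this percolation.

\medskip
\noindent{\bf Proof of Theorem~\ref{teo:chain}.}
The analogue of (\ref{eq:uniq}) needs only one scale. For $x\in F\cap A$,
\[
\partial_x\Gamma(A)=\operatorname{artanh}a^+-\operatorname{artanh}a^-\ge a^+-a^-,
\]
where $a^\pm$ is the value of $\nu_A^\pm(\s(x))$ when $x$ is removed from $F$.
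Take $A=\Lambda_{L/2}$, which is contained in $x+\Lambda$ for each $x\in A$.
Then $\E[\partial_x\Gamma(A);x\in F]\ge p\,d_u$. By (\ref{eq:bdry}),
$|\Gamma(A)|\le C\log L$. Bessel's inequality therefore gives
$pL\,d_u\le C\sqrt{pL}\,\log L$, and so $d_u=O(u^{-\alpha/2})$.

For the dynamics we repeat the RR case of Proposition~\ref{prop:dyn}, with a
better bound on the relaxation time. Use the canonical paths that change the
unfrozen spins of $\Lambda$ from left to right \cite{Si}. The total coupling
within $\Lambda$ across any cut is $O(\log L)$. So if $\zeta,\zeta'$ arise from
$\s,\s'$ by exchanging the parts to the left of a cut, then
$\pi_\W(\s)\pi_\W(\s')\le L^C\pi_\W(\zeta)\pi_\W(\zeta')$. When there is no
resonance, the relaxation time is thus at most $L^Ce^{2\beta(u-\Delta)}$. Also
$\min\pi_\W\ge e^{-CL}$. Since $\log L=o(\Delta)$, we conclude as before that
$\E|m_t(0)-\nu(\s(0))|\to0$.

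Now let $B$ be an interval of length $r\in\mathcal R$ with
$\lambda\le pr\le2\lambda$. The bound (\ref{eq:var}) holds with the same proof.
Let $A$ be an interval made of $j$ translates of $B$, and let $\Psi$ count the
blocks with $|\bs_{B'}|<1/2$. Then (\ref{eq:ent}) holds with $H=F\cap A$ and
$\Theta=C(\log(jr)+|H|)$. A block containing a cluster of $0.8r$ sites has
$|\bs_{B'}|\ge0.6$, so the domination by independent percolation gives
$\log\mu(e^{a\Psi})\le je^a\epsilon_r$. Letting $j$, $u$ and $a$ tend to
infinity in this order, we get $\liminf\E\nu(|\bs_B|)\ge1/2$. As at the end of
Section~\ref{sec:sel}, letting $\lambda\to\infty$ gives
\begin{equation}\label{eq:half}
\liminf_{t\to\infty}\E|\kappa_t(\bs_{\Lambda_k})|\ge\tfrac12
\quad\text{for every }k\ge0 .
\end{equation}

The case $k=0$ shows that $\liminf q_t\ge1/4$. The event that $\kappa_t$
converges is translation invariant, so it has probability $0$ or $1$. In the
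latter case $\lim_tm_t(x)$ would be a stationary ergodic field of mean zero,
whose averages over $\Lambda_k$ tend to zero in $L^1$. This contradicts
(\ref{eq:half}), and so CTD occurs.\qed

\begin{thebibliography}{99}

\bibitem{AW} M.~Aizenman and J.~Wehr, Rounding effects of quenched randomness
on first-order phase transitions, {\em Comm. Math. Phys.} {\bf 130} (1990).

\bibitem{Ch} S.~Chatterjee, Absence of replica symmetry breaking in the random
field Ising model, {\em Comm. Math. Phys.} {\bf 337} (2015).

\bibitem{DW} J.~Ding and M.~Wirth, Correlation length of the two-dimensional
random field Ising model via greedy lattice animal, arXiv:2011.08768.

\bibitem{DGT} H.~Duminil-Copin, C.~Garban and V.~Tassion, Long-range models in
1D revisited, arXiv:2011.04642.

\bibitem{DRT} H.~Duminil-Copin, A.~Raoufi and V.~Tassion, Sharp phase
transition for random-cluster and Potts models via decision trees, {\em Ann. of
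Math.} {\bf 189} (2019).

\bibitem{EMN} A.~C.~D.~van Enter, I.~Medved' and K.~Neto\v cn\'y, Chaotic size
dependence in the Ising model with random boundary conditions, {\em Markov
Process. Related Fields} {\bf 8} (2002).

\bibitem{FIN1} L.~R.~G.~Fontes, M.~Isopi and C.~M.~Newman, Chaotic time
dependence in a disordered spin system, {\em Probab. Theory Related Fields}
{\bf 115} (1999).

\bibitem{FIN2} L.~R.~G.~Fontes, M.~Isopi and C.~M.~Newman, Random walks with
strongly inhomogeneous rates and singular diffusions: convergence,
localization and aging in one dimension, {\em Ann. Probab.} {\bf 30} (2002).

\bibitem{GS} R.~Gheissari and A.~Sly, Rapid phase ordering of Ising dynamics
on $\Z^2$, arXiv:2605.08052.

\bibitem{G} G.~Grimmett, {\em The Random-Cluster Model}, Springer, 2006.

\bibitem{IM} Y.~Imry and S.-K.~Ma, Random-field instability of the ordered
state of continuous symmetry, {\em Phys. Rev. Lett.} {\bf 35} (1975).

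\bibitem{K} H.~Kesten, The critical probability of bond percolation on the
square lattice equals $1/2$, {\em Comm. Math. Phys.} {\bf 74} (1980).

\bibitem{L} T.~M.~Liggett, {\em Interacting Particle Systems}, Springer, 1985.

\bibitem{NNS} S.~Nanda, C.~M.~Newman and D.~L.~Stein, Dynamics of Ising spin
systems at zero temperature, in {\em On Dobrushin's Way}, Amer. Math. Soc.,
2000.

\bibitem{NS} C.~M.~Newman and D.~L.~Stein, Equilibrium pure states and
nonequilibrium chaos, {\em J. Stat. Phys.} {\bf 94} (1999).

\bibitem{ONSS} P.~M.~C.~de Oliveira, C.~M.~Newman, V.~Sidoravicius and
D.~L.~Stein, Ising ferromagnet: zero-temperature dynamic evolution,
arXiv:physics/0605077.

\bibitem{SS} M.~Schwartz and A.~Soffer, Exact inequality for random systems:
application to random fields, {\em Phys. Rev. Lett.} {\bf 55} (1985).

\bibitem{Si} A.~Sinclair, Improved bounds for mixing rates of Markov chains
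and multicommodity flow, {\em Combin. Probab. Comput.} {\bf 1} (1992).

\bibitem{St} D.~L.~Stein, Nature vs.\ nurture in discrete spin dynamics,
arXiv:1706.01914.

\bibitem{YMNS} J.~Ye, J.~Machta, C.~M.~Newman and D.~L.~Stein, Nature versus
nurture: predictability in low-temperature Ising dynamics, {\em Phys. Rev. E}
{\bf 88} (2013).

\end{thebibliography}
\end{document}
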